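# Computing the Colin de Verdière number is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether μ(G) ≥ k, for a given graph G and integer k, is complete for the existential theory of the reals. In particular, computing μ is NP-hard. The same reduction applies to the parameters ν and ξ and to the signed parameter ν(G,Σ). We also show that optimal matrices can require any prescribed real algebraic number, and that μ is NP-hard to approximate within any additive constant, even on complements of bipartite graphs.

## 1. Introduction

All graphs are simple. For a graph G = (V,E), let S(G) be the set of real symmetric V×V matrices A such that, for i ≠ j, we have $A_{ij}\neq0$ if and only if ij ∈ E. Such a matrix has the *Strong Arnold Property* (SAP) if Ω = 0 is the only symmetric matrix satisfying

$$A\Omega=0,\qquad \Omega_{ij}=0\ \text{ whenever } i=j \text{ or } ij\in E .$$

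Each of the following parameters is the largest nullity of a matrix A ∈ S(G) that has the SAP and satisfies the stated condition.

- μ(G): the off-diagonal entries are nonpositive and A has exactly one negative eigenvalue (Colin de Verdière [7]).
- ν(G): A is positive semidefinite (Colin de Verdière [8]).
- ν(G,Σ), for Σ ⊆ E: A is positive semidefinite, with positive entries on Σ and negative entries on E∖Σ (Arav, Hall, Li and van der Holst [1]).
- ξ(G): there is no further condition (Barioli, Fallat and Hogben [4]).

The first three are at most ξ(G). A matrix attaining the maximum is called *optimal*.

### Previous results

The parameter μ is minor-monotone. The graphs with μ ≤ 3 are the planar graphs [7], and those with μ ≤ 4 are the linklessly embeddable graphs [14]. By Robertson–Seymour theory, μ(G) ≤ k can be tested in polynomial time for each fixed k. At the other extreme, Kotlov, Lovász and Vempala [12] described the graphs with μ(G) ≥ |V|−3.

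When k is part of the input, the best known result is due to Kaluža and Tancer [11]: the problem "μ(G) ≥ k?" lies in ∃ℝ. This is the class of problems that reduce in polynomial time to deciding existential sentences over the reals, and NP ⊆ ∃ℝ ⊆ PSPACE. The complexity of the problem is listed as open in the compendium of Schaefer, Cardinal and Miltzow [17, Problem CG-Open2]. To my knowledge, even NP-hardness was not known for any of the four parameters.

For minimum rank problems without the SAP, hardness and dependence on the field are known; see, for example, [5, 6]. The SAP is a transversality condition, so it rules out the redundant incidences allowed in such constructions. For μ one must also control every sign and keep exactly one negative eigenvalue.

### New results

**Theorem 1.** *There is a polynomial-time algorithm that transforms an existential sentence over the reals into a graph G, a set Σ ⊆ E(G) and an integer k such that:*

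- *if the sentence is true, then μ(G) = ν(G) = ν(G,Σ) = ξ(G) = k;*
- *if the sentence is false, then all four parameters are at most k−1.*

*For each of the four parameters, deciding whether it is at least k is ∃ℝ-complete. For μ this remains true on bipartite 2-degenerate graphs of girth at least g, for every fixed g.*

Thus these problems are NP-hard, and they are not in NP unless NP = ∃ℝ.

Write ℚ(A) for the field generated by the entries of A.

**Theorem 2.** *For every real algebraic number α there are G and Σ such that α ∈ ℚ(A) for every matrix A that is optimal for any one of the four parameters.*

**Theorem 3.** *For every fixed integer c ≥ 1, it is NP-hard to distinguish μ(G) ≥ k+c from μ(G) ≤ k, even when V(G) is the union of two cliques.*

### Method

To characterize the signed graphs with ν(G,Σ) ≤ 2, Arav, Hall, Li and van der Holst [2, Section 4] remove parts of a graph by Schur complements while keeping track of nullity, signs and the SAP. In their ΔY step, a star with weights b, c, d contributes −bc, −bd, −cd to the pairs of its leaves. For μ, such transformations go back to Bacher and Colin de Verdière [3]; see also [10].

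We use this mechanism to build equations. We attach many stars to an almost complete graph, so that nullity k forces the Schur complement to have rank one. Each missing edge then imposes an equation on the products of star weights (Section 2). These equations can simulate arithmetic, and the SAP follows from the independence of their gradients (Section 3). Strict polynomial inequalities can be encoded with independent gradients (Section 4). The use of sums of rank-one matrices to encode arithmetic is in the spirit of Shitov's work on nonnegative factorizations [18].

We also use the following standard observation, which underlies the treatment of splits in [2].

**Lemma 4.** *Let A ∈ S(G) have the SAP, and let P, Q be disjoint vertex sets with no edge between them. Then the columns of A indexed by P are linearly independent, or those indexed by Q are.*

*Proof.* Otherwise there are nonzero a, b ∈ ker A supported on P and Q respectively. Then $\Omega=ab^T+ba^T$ violates the SAP. ∎

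## 2. From star systems to graphs

A *star system* consists of a finite set T of *terminals*, partitioned into two *sides* L and R, and a finite family $(N_z)_{z\in Z}$ of subsets of T, called *stars*. A pair of terminals is *tight* if its members are on opposite sides and some star contains both.

A *weighting* w assigns a nonzero real number $w_{zi}$ to each z ∈ Z and $i\in N_z$. We put $w_{zi}=0$ for $i\notin N_z$. A *signed solution* is a weighting together with nonzero reals $\varepsilon_z$ such that

$$\sum_{z\in Z}\varepsilon_z w_{zi}w_{zj}=1\qquad\text{for every tight pair } ij. \tag{1}$$

We call $\varepsilon_zw_{zi}w_{zj}$ the *contribution* of z to ij.

A *stress* of w is a symmetric T×T matrix U, supported on the tight pairs, such that

$$\sum_{j\in N_z}U_{ij}w_{zj}=0\qquad\text{for all } z\in Z,\ i\in N_z. \tag{2}$$

Put $c_{ij}=\sum_z w_{zi}w_{zj}$. A weighting is *good* if:

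1. $w_{zi}>0$ whenever $i\in N_z$;
2. $c_{ij}=1$ for tight pairs, and $c_{ij}<1$ for all other pairs of distinct terminals;
3. its only stress is zero.

**The graph of a star system.** Take a new set X with |X| = |Z|+2, and put K = T∪X. The graph G has vertex set Z∪K. Two distinct vertices of K are adjacent unless they form a tight pair. Each z ∈ Z has neighbourhood exactly $N_z$. In particular, Z is independent and has no neighbours in X. Set

$$k=|K|-1 .$$

Define $s\in\mathbb R^K$ by $s_i=-1$ on L and $s_i=1$ on R∪X. Let Σ consist of the edges ij inside K with $s_i=s_j$.

**Proposition 5.**

(a) *If A ∈ S(G) has the SAP and nullity at least k, then its nullity is exactly k, and the star system has a signed solution with all values in ℚ(A).*

(b) *If the star system has a good weighting, then μ(G) = ν(G) = ν(G,Σ) = ξ(G) = k.*

*Proof.* (a) We have rank A ≤ |Z|+1 < |X|, so the columns indexed by X are dependent. By Lemma 4, the columns indexed by Z are independent.

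Let $Z_0=\{z\in Z:A_{zz}=0\}$. The columns indexed by $Z_0$ are independent and supported on T. Hence $A[T_0,Z_0]$ is invertible for some $T_0\subseteq T$ with $|T_0|=|Z_0|$.

Let B be the Schur complement in A of the invertible diagonal block $A[Z\setminus Z_0]$. No vertex of $Z_0\cup X$ has a neighbour in $Z\setminus Z_0$, so the entries of B in the rows and columns of $Z_0\cup X$ agree with those of A. Choose distinct x, x′ ∈ X. The submatrix of B with rows $(Z_0,x,T_0)$ and columns $(T_0,x',Z_0)$ is

$$\begin{pmatrix}A[Z_0,T_0]&0&0\\ *&A_{xx'}&0\\ *&*&A[T_0,Z_0]\end{pmatrix}.$$

It is invertible, also when $Z_0$ is empty. Therefore

$$|Z|+1\ \ge\ \operatorname{rank}A\ =\ |Z\setminus Z_0|+\operatorname{rank}B\ \ge\ |Z|+|Z_0|+1 .$$

So $Z_0=\emptyset$, the nullity of A is k, and B is a symmetric K×K matrix of rank one.

Since $B_{xi}=A_{xi}$ for all i ∈ K, rank one gives

$$A_{xx}B_{ij}=A_{xi}A_{xj}\qquad(i,j\in K).$$

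We have $A_{xi}\ne0$ for i ∈ K∖{x}. Taking i = j = x′ shows that $A_{xx}\neq0$. For a tight pair ij we have $A_{ij}=0$, and hence

$$\frac{A_{xi}A_{xj}}{A_{xx}}=B_{ij}=-\sum_{z\in Z}\frac{A_{zi}A_{zj}}{A_{zz}} .$$

Thus $w_{zi}=A_{zi}/A_{xi}$ and $\varepsilon_z=-A_{xx}/A_{zz}$ form a signed solution in ℚ(A).

(b) Let w be good. Let W be the K×Z matrix with $W_{iz}=w_{zi}$, with zero rows on X. For a symmetric K×K matrix B of rank one, put

$$A=\begin{pmatrix}I&-W^T\\ -W&WW^T+B\end{pmatrix}.$$

This matrix is congruent to I ⊕ B, so it has nullity k. The off-diagonal entries of $WW^T$ equal 1 on the tight pairs and lie in [0,1) elsewhere. We make two choices of B.

- Take $B=-\mathbf 1\mathbf 1^T$. Then A ∈ S(G), all its off-diagonal entries are nonpositive, and it has exactly one negative eigenvalue.
- Take $B=ss^T$. Then A is positive semidefinite. It vanishes on the tight pairs, because $s_is_j=-1$ there. On any other pair ij in K its entry has the sign of $s_is_j$. So A ∈ S(G), with positive entries on Σ and negative entries on the other edges.

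We check the SAP for both choices. Let Ω be symmetric and zero on the diagonal and on the edges, with AΩ = 0. The block U = Ω[K,K] is supported on the tight pairs. The first block row of AΩ = 0 gives

$$\Omega[Z,K]=W^TU,\qquad \Omega[Z,Z]=W^T\,\Omega[K,Z].$$

The conditions $\Omega_{zi}=0$ for $i\in N_z$ are therefore exactly the equations (2). Since w is good, U = 0, and the two displayed identities give Ω = 0.

So all four parameters are at least k. By (a), ξ(G) ≤ k. ∎

## 3. From equations to star systems

A *basic system* Φ is a finite list of equations in variables $t_1,\dots,t_m$, each of the form

$$t_a+t_b=t_c\qquad\text{or}\qquad t_at_b=t_ct_d .$$

Indices may repeat, and every variable must occur at least once. For an equation e, let $\varphi_e$ be its left side minus its right side. A solution is *regular* if the gradients $\nabla\varphi_e$ are linearly independent at it.

**Proposition 6.** *From a basic system Φ one can construct in polynomial time a star system with the following properties.*

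(a) *If it has a signed solution in a field 𝔽 ⊆ ℝ, then Φ has a solution in $(\mathbb F\setminus\{0\})^m$.*

(b) *If Φ has a regular solution with positive coordinates, then the star system has a good weighting.*

### Construction

Call an occurrence of a variable *direct* if it is on the left of a sum equation, and *reversed* otherwise. In particular, all four occurrences in a product equation are reversed.

**Ports.** Each occurrence is assigned a pair of terminals, called its *port*.

- For each sum equation, create two terminals, one on each side. This pair is the port of all three occurrences in the equation.
- For each equation $t_at_b=t_ct_d$, create ℓ, ℓ′ ∈ L and r, r′ ∈ R, and add the star {ℓ, ℓ′, r, r′}, called a *square*. The ports of the occurrences $t_a,t_b,t_c,t_d$ are ℓr, ℓ′r′, ℓr′, ℓ′r respectively.

**Paths.** For each variable $t_a$, create a terminal $h_a\in L$. For each occurrence of $t_a$, form a sequence of terminals

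$$v_0=h_a,\ v_1,\ \dots,\ v_p,$$

called its *path*, where p = 5 if the occurrence is direct and p = 4 if it is reversed. Even-indexed terminals lie in L and odd-indexed ones in R. The pair $\{v_{p-1},v_p\}$ is the port of the occurrence, ordered to match the sides. The terminals $v_1,\dots,v_{p-2}$ are new, and we call them *private* to this path.

**Fans.** Let v be a terminal and P a nonempty set of terminals on the opposite side. A *fan* with *centre* v and *rim* P is a star {v, o} ∪ P. Here o, the *anchor*, is a new terminal on the side of v that is used in no other star. We add the following fans.

- For each variable $t_a$, add a fan with centre $h_a$ whose rim consists of the terminals $v_1$ of all paths of $t_a$. We call it *fan 0* of each of these paths.
- For each path and each j with 1 ≤ j ≤ p−1, add a fan with centre $v_j$ and rim $\{v_{j-1},v_{j+1}\}$. We call it *fan j* of the path.

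This completes the construction, which has size linear in that of Φ.

The opposite-side pairs in a fan are its anchor–rim and centre–rim pairs. Those in a square are its four ports. So the tight pairs, and the stars containing them, are as follows.

- **(T1)** An anchor–rim pair lies only in its own fan.
- **(T2)** A pair $v_{j-1}v_j$ with 1 ≤ j ≤ p−1 contains a private terminal. It lies exactly in fans j−1 and j of its path.
- **(T3)** A port lies exactly in fan p−1 of each path ending in it and, for a product equation, in the square.

We also need the following fact.

- **(T4)** Two terminals on the same side lie together in at most one star.

This is clear for a pair containing an anchor. The other same-side pairs inside stars are of three kinds. A rim pair of a fan 0 consists of private terminals of two different paths. A rim pair $\{v_{j-1},v_{j+1}\}$ lies on one path and contains a terminal private to that path. The pairs ℓℓ′ and rr′ of a square contain no private terminal. In each case the pair determines the star, which proves (T4).

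### Proof of Proposition 6(a)

By (1) and (T1), all rim terminals of a fan have the same weight in that fan. So the fan contributes the same nonzero element of 𝔽 to each of its centre–rim pairs. Call this the *value* of the fan, and let $t_a$ be the value of the fan with centre $h_a$.

By (T2), the values of consecutive fans on a path sum to 1. Hence the last fan on a path of $t_a$ has value $t_a$ if the occurrence is direct, and $1-t_a$ if it is reversed.

Now apply (1) and (T3). At the port of a sum equation we get $t_a+t_b+(1-t_c)=1$, as required. For a product equation, its square z must contribute $t_a,t_b,t_c,t_d$ to ℓr, ℓ′r′, ℓr′, ℓ′r respectively. Therefore

$$t_at_b=\varepsilon_z^2\,w_{z\ell}\,w_{z\ell'}\,w_{zr}\,w_{zr'}=t_ct_d .\qquad∎$$

### Proof of Proposition 6(b)

Each equation is homogeneous, so a positive multiple of a regular solution is again a regular solution. We may therefore assume that $t\in(0,1)^m$.

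**The weights.** For fan j on a path of $t_a$, put $\tau=t_a$ if j is even and $\tau=1-t_a$ if j is odd. In this fan, give weight $\tau^{3/4}$ to the centre, $\tau^{-1/4}$ to the anchor, and $\tau^{1/4}$ to each rim terminal. The products of weights are then 1 on anchor–rim pairs, τ on centre–rim pairs, and $\sqrt\tau<1$ on same-side pairs.

In the square z of an equation $t_at_b=t_ct_d$, put

$$w_{z\ell}=w_{zr}=\sqrt{t_a},\qquad w_{zr'}=\frac{t_c}{\sqrt{t_a}},\qquad w_{z\ell'}=\frac{t_d}{\sqrt{t_a}} .$$

The products on ℓr, ℓ′r′, ℓr′, ℓ′r are $t_a,t_b,t_c,t_d$. The products on ℓℓ′ and rr′ are $t_d<1$ and $t_c<1$.

By (T1)–(T3), $c_{ij}=1$ on every tight pair. By (T4), $c_{ij}<1$ on every same-side pair. On the remaining pairs $c_{ij}=0$.

**The stresses.** Let U be a stress. Since the rim weights of a fan are equal, equation (2) at its centre v gives

$$\sum_{i\in\text{rim}}U_{vi}=0. \tag{3}$$

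So U alternates in sign along each path. In particular, $U_{v_0v_1}$ equals the value of U on the port for a direct occurrence, and minus that value for a reversed one.

We now assign a number $\lambda_e$ to each equation e.

For a sum equation, let $\lambda_e$ be the value of U on its port. The values $U_{v_0v_1}$ on its three paths are then $\lambda_e\,(1,1,-1)$.

For a product equation, apply (2) to the square at ℓ, r and ℓ′, and multiply each equation by the weight of that terminal. This gives

$$t_aU_{\ell r}=t_bU_{\ell'r'}=-t_cU_{\ell r'}=-t_dU_{\ell'r}.$$

Write this common value as $-\lambda_et_at_b=-\lambda_et_ct_d$. All four occurrences are reversed, so the values $U_{v_0v_1}$ on the four paths are $\lambda_e\,(t_b,\,t_a,\,-t_d,\,-t_c)$.

In both cases, $U_{v_0v_1}$ is $\lambda_e$ times the derivative of $\varphi_e$ with respect to the given occurrence. Summing over the occurrences of $t_a$, equation (3) at $h_a$ becomes

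$$\sum_e\lambda_e\,\frac{\partial\varphi_e}{\partial t_a}(t)=0 .$$

This holds for every a. By regularity, all $\lambda_e$ vanish. Hence U vanishes on all consecutive pairs of all paths, including the ports.

Finally, consider a fan z with centre v, anchor o and a rim terminal i. Equation (2) at i reads $U_{iv}w_{zv}+U_{io}w_{zo}=0$, so $U_{io}=0$. Thus U = 0, and w is good. ∎

## 4. Proofs of Theorems 1 and 2

**Lemma 7.** *Let $f_i,g_j\in\mathbb Z[x_1,\dots,x_n]$ be finitely many polynomials, with n ≥ 1, and let*

$$\mathcal S=\{x\in\mathbb R^n:\ f_i(x)=0\ \text{ and }\ g_j(x)>0\ \text{ for all } i,j\}.$$

*There is a basic system Φ, whose variables include $u,y_1,\dots,y_n$, such that:*

(a) *every real solution of Φ with no zero coordinate satisfies $y/u\in\mathcal S$;*

(b) *if $\mathcal S$ has a point with positive coordinates at which the $\nabla f_i$ are linearly independent, then Φ has a positive regular solution.*

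*For polynomials of bounded degree with bounded coefficients, Φ can be constructed in polynomial time.*

*Proof.* Write each polynomial as P−Q, where P and Q are nonzero and have nonnegative integer coefficients. Compute all these P and Q from $1,x_1,\dots,x_n$ by a sequence of additions and multiplications. Include the additions $1+x_i$, so that every input is used.

Represent 1 by u and $x_i$ by $y_i$. For each step, with inputs represented by t′ and t″, introduce a new variable t and the equation

$$t'+t''=t\quad\text{(addition)}\qquad\text{or}\qquad t't''=tu\quad\text{(multiplication)}.$$

When u ≠ 0, these equations force the variable $t_P$ representing P to equal $uP(y/u)$.

For $f_i=P-Q$, add the equation $t_Pu=t_Qu$. For $g_j=P-Q$, add new variables $d_j,e_j$ and the equations

$$t_Q+d_j=t_P,\qquad e_je_j=d_ju .$$

In a solution with no zero coordinate we have $f_i(y/u)=0$ and $g_j(y/u)=(e_j/u)^2>0$. This proves (a).

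For (b), let x be the given point. Take u = 1, y = x, $d_j=g_j(x)$ and $e_j=\sqrt{d_j}$, and give the other variables their computed values. All coordinates are positive.

Each equation other than those for the $f_i$ introduces one new variable, and its derivative in that variable is ±1, −u or $2e_j$. So these equations have an invertible triangular Jacobian in the new variables. Locally they define a manifold parametrized by (u,y). On this manifold the remaining equations read $u^2f_i(y/u)=0$, and these have independent gradients at (1,x). Hence the solution is regular.

The claim about running time is immediate from the construction. ∎

### Proof of Theorem 1

We use Mnëv's theorem [16] in the following form; see also [19] and the exposition [15].

> Given signs $\sigma_{abc}\in\{\pm1\}$ for all 1 ≤ a < b < c ≤ n, it is ∃ℝ-complete to decide whether there are points $p_1,\dots,p_n\in\mathbb R^2$ with $\sigma_{abc}\det(p_b-p_a,\ p_c-p_a)>0$ for all a < b < c.

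These are strict quadratic inequalities with coefficients ±1. They are invariant under translation, so a solvable instance has a solution with positive coordinates.

Apply Lemma 7 to these inequalities, with no polynomials $f_i$. Then apply Proposition 6 and the construction of Section 2. This produces G, Σ and k in polynomial time.

If the instance is solvable, then Φ has a positive regular solution. By Proposition 6(b) there is a good weighting, and by Proposition 5(b) all four parameters equal k.

Conversely, suppose one of the parameters is at least k. Proposition 5(a) gives a signed solution, and Proposition 6(a) gives a solution of Φ with no zero coordinate. By Lemma 7(a), the instance is solvable.

Membership in ∃ℝ is known for μ [11]. For all four parameters it follows because each condition on A has an existential description of polynomial size:

- the zero and sign patterns are equations and inequalities in the entries;
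- nullity at least k means A = CD, with C of size |V|×(|V|−k);
- positive semidefiniteness means $A=CC^T$ for some square C;
- exactly one negative eigenvalue means $A=CC^T-vv^T$ and $y^TAy<0$ for some square C and vectors v, y;
- the SAP means that the linear map Ω ↦ AΩ, on the symmetric matrices supported on non-edges, has a left inverse.

For the last assertion, we use the fact that subdividing an edge does not change μ when μ ≥ 3 ([3]; see [10, Section 2.4]). Our graph contains $K_4$ inside X, so μ(G) ≥ 3. Replace each edge by a path of length 2g. The resulting graph is bipartite and 2-degenerate, has girth at least g, and has the same value of μ. ∎

### Proof of Theorem 2

Adding an integer to α does not change ℚ(α), so assume α > 0. Let f ∈ ℤ[x] be its minimal polynomial. Choose two strict linear inequalities with integer coefficients that isolate α among the real roots of f. Apply Lemma 7 with $\mathcal S=\{\alpha\}$, and construct G, Σ and k as before.

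Since f′(α) ≠ 0, Lemma 7(b) and Propositions 6(b) and 5(b) show that all four parameters equal k. Any optimal matrix A therefore lies in S(G), has the SAP and has nullity k. By Propositions 5(a) and 6(a), Φ has a solution with nonzero coordinates in ℚ(A). By Lemma 7(a), α = y/u ∈ ℚ(A). ∎

## 5. Proof of Theorem 3

A hypergraph is *q-rainbow colourable* if its vertices can be partitioned into q classes such that every edge meets every class. For q = 2 this is ordinary 2-colourability.

Let $H=(Y,\mathcal E)$ be a hypergraph with at least one edge and no empty edge, and let N = |Y|. Put $X=\mathcal E\times\{1,\dots,N\}$, and write $S_x=S$ for x = (S,j) ∈ X. Let $G_H$ be the graph in which X and Y are cliques and x ∈ X is adjacent to y ∈ Y exactly when $y\in S_x$.

**Proposition 8.**

(a) *If H is not 2-colourable, then $\mu(G_H)\le|X|$.*

(b) *If H is q-rainbow colourable, with q ≥ 2, then $\mu(G_H)\ge|X|+q-1$.*

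*Proof.* (a) Suppose an optimal matrix M has nullity greater than |X|. Then rank M < N, so there is a nonzero a ∈ ker M supported on Y.

Let $S\in\mathcal E$. The N columns indexed by {S}×{1,…,N} are dependent. By Lemma 4, the columns indexed by Y∖S are independent. So a does not vanish identically on S.

For x = (S,1) we have $\sum_{y\in S}M_{xy}a_y=0$, and every $M_{xy}$ in this sum is negative. Hence a takes both signs on S. Thus $\{y:a_y>0\}$ and its complement form a 2-colouring of H, a contradiction.

(b) Let $Y_1,\dots,Y_q$ be the colour classes. Let Π be the orthogonal projection of $\mathbb R^Y$ onto the vectors that are constant on each class, and let Λ = I−Π. The entries of Π are nonnegative, and Λ has rank N−q.

Define $\pi\in\mathbb R^Y$ by $\pi_y=1/|Y_i|$ for $y\in Y_i$. For x ∈ X, define $b_x\in\mathbb R^Y$ by

$$b_x(y)=\frac1{|S_x\cap Y_i|}\ \text{ for } y\in S_x\cap Y_i,\qquad b_x(y)=0\ \text{ for } y\notin S_x .$$

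The entries of $b_x$ sum to 1 on each class, so $\Pi b_x=\pi$ and $\|b_x\|^2\le q$.

With $e_y$ denoting the unit vectors, put

$$p_y=\Lambda e_y,\quad v_y=\pi_y/q\quad(y\in Y),\qquad\quad p_x=-\Lambda b_x,\quad v_x=q\quad(x\in X).$$

Define $M_{ij}=p_i\cdot p_j-v_iv_j$ for i, j ∈ X∪Y. For y ≠ y′ in Y and x ≠ x′ in X,

$$M_{yy'}=-\Pi_{yy'}-v_yv_{y'}<0,\qquad M_{xy}=-b_x(y),\qquad M_{xx'}\le q-q^2<0 .$$

So M has the required sign pattern. It is a positive semidefinite matrix of rank N−q minus $vv^T$. Hence its nullity is at least |X|+q−1, and it has at most one negative eigenvalue. It has exactly one, because $\mathbf 1_Y^TM\mathbf 1_Y=-1$.

For the SAP, let Ω be symmetric and supported on non-edges, with MΩ = 0. For x ∈ X, column x of Ω is a vector a ∈ ker M supported on $Y\setminus S_x$. The rows of Ma = 0 indexed by Y give

$$\Lambda a=q^{-2}(\pi\cdot a)\,\pi .$$

The right side is constant on each class, and the left side is orthogonal to all such vectors. So Λa = 0, which means that a is constant on each class. Since a vanishes on $S_x$, which meets every class, a = 0. Every non-edge has an end in X, so Ω = 0. ∎

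It remains to create a gap. Deciding 2-colourability of a hypergraph $H=(Y,\mathcal E)$ whose edges have size at most 3 is NP-complete ([13]; see [9, Problem SP4]).

Put $H^{(1)}=H$. Let $H^{(t+1)}$ have vertex set $Y\times V(H^{(t)})$, and as edges all sets

$$\bigcup_{y\in S}\{y\}\times F_y,$$

where $S\in\mathcal E$ and each $F_y$ is an edge of $H^{(t)}$. There are at most $|\mathcal E|\,|E(H^{(t)})|^3$ such sets. So for fixed t, the hypergraph $H^{(t)}$ can be built in polynomial time.

If H is 2-colourable, then $H^{(t)}$ is $2^t$-rainbow colourable. This follows by induction, colouring each pair (y,y′) by the pair of colours of y and y′.

If H is not 2-colourable, then no $H^{(t)}$ is. To see this, take any 2-colouring of the vertices of $H^{(t+1)}$. By induction, for each y there is an edge $F_y$ of $H^{(t)}$ such that $\{y\}\times F_y$ is monochromatic. Give y that colour. Some $S\in\mathcal E$ is then monochromatic, and so is the edge $\bigcup_{y\in S}\{y\}\times F_y$.

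Fix t with $2^t-1\ge c$, and apply Proposition 8 to $H^{(t)}$ with k = |X|. The resulting graph has μ ≥ k+c if H is 2-colourable, and μ ≤ k otherwise. This proves Theorem 3. ∎
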